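\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{An elementary proof of the fractional Helly theorem for Cartesian products of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional Helly theorems find one large intersecting subfamily in a family that has many small ones. Chakraborti, Kim, Kim, Kim and Liu proved the optimal theorem of this kind for Cartesian products of convex sets and, more generally, for intersections of $d$-Leray complexes. Their proof rests on the upper bound theorem for a single $d$-Leray complex, whose known proofs use algebraic shifting or Stanley--Reisner theory.

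We give a short proof of their theorem, in its exact form, from linear algebra and the definition of a $d$-Leray complex. The idea is to let several boundary operators act on chains with polynomial coefficients, each operator having its own variables. An induction on the degree of the coefficients then replaces all of the algebraic machinery.
\end{abstract}

\section{Introduction}
Call a family of sets \emph{intersecting} if some point lies in all of its members. By Helly's theorem~\cite{Hel23}, a family of $n>d$ convex sets in $\bR^d$ is intersecting as soon as all of its $(d+1)$-tuples are. Katchalski and Liu~\cite{KL79} showed that if only an $\alpha$-fraction of the $(d+1)$-tuples are intersecting, then some $\beta n$ of the sets still share a point, where $\beta>0$ depends only on $\alpha>0$ and $d$. The best value, $\beta=1-(1-\alpha)^{1/(d+1)}$, was found by Kalai~\cite{Kal84} and Eckhoff~\cite{Eck85}.

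\subsection{Products of convex sets}
Let $\cF_{t,d}$ consist of the sets $A_1\times\dots\times A_t\subset\bR^{td}$ whose factors are non-empty convex subsets of $\bR^d$. Eckhoff~\cite{Eck88} obtained the optimal fractional Helly theorem for $\cF_{t,1}$, that is, for boxes. B\'ar\'any and Kalai~\cite{BK22}, and independently Lew, asked what happens for larger $d$. The answer was given by Chakraborti, Kim, Kim, Kim and Liu.

\begin{theorem}[{\cite[Theorem 1.3]{CKKKL}}]\label{thm:products}
Let $d,t$ be positive integers, let $\alpha\in(1-\frac1{t^d},1]$, and let $\cF$ be a family of $n>d$ members of $\cF_{t,d}$ with at least $\alpha\binom n{d+1}$ intersecting $(d+1)$-tuples. Then some point lies in at least $\bigl(1-(t^d(1-\alpha))^{1/(d+1)}\bigr)n$ members of $\cF$.
\end{theorem}

\subsection{Intersections of $d$-Leray complexes}
The main theorem of~\cite{CKKKL} is an exact, topological version of Theorem~\ref{thm:products}. Let $K$ be a simplicial complex on a finite set $V$. A \emph{$k$-face} is a face with $k+1$ vertices. We write $f_d(K)$ for the number of $d$-faces, and $\bar f_d(K)=\binom{|V|}{d+1}-f_d(K)$ for the number of non-faces of size $d+1$. For $W\subset V$, the faces contained in $W$ form the \emph{induced subcomplex} $K[W]$. We say that $K$ is \emph{$d$-Leray} if $\tilde H_k(K[W];\bQ)=0$ whenever $k\ge d$ and $W\subset V$. Induced subcomplexes inherit this property.

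Put $[t]=\{1,\dots,t\}$ and
\[
g_d(n,t,r)=\binom n{d+1}-\min\sum_{i\in[t]}\binom{n_i}{d+1},
\]
where the minimum is over non-negative integers $n_1,\dots,n_t$ with sum $n-r+(t-1)d$.

\begin{theorem}[{\cite[Theorem 1.4]{CKKKL}}]\label{thm:main}
Suppose that the positive integers $d,r,t,n$ satisfy $n>d+r$ and $r\ge(t-1)d$. Let $K=K_1\cap\dots\cap K_t$, where the $K_i$ are $d$-Leray complexes on a common $n$-element set $V$. If $\dim K<d+r$, then
\[
f_d(K)\le g_d(n,t,r).
\]
For all such $d,r,t,n$, equality is attained by some choice of $K_1,\dots,K_t$.
\end{theorem}

The proof in~\cite{CKKKL} is a greedy reduction to the case $t=1$, which is quoted from~\cite[Theorem 13]{AKMM02}. The difficulty lies in that case, which we state separately.

\begin{theorem}\label{thm:single}
Let $d\ge1$ and $0\le r\le n$ be integers. If $K$ is a $d$-Leray complex on an $n$-element set and $\dim K<d+r$, then $\bar f_d(K)\ge\binom{n-r}{d+1}$.
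\end{theorem}

For $d$-collapsible complexes this bound has direct proofs, by Kalai~\cite{Kal84} and by Alon and Kalai~\cite{AK85}. They follow a sequence of collapses, which a $d$-Leray complex need not have (see~\cite{Tan13}). The proofs we know of for $d$-Leray complexes are much heavier. One passes to the Alexander dual, and uses that exterior algebraic shifting~\cite{Kal02} commutes with duality and takes Cohen--Macaulay complexes to pure ones; see~\cite[Theorem 18]{BGT21}. Another turns the Leray condition into a regularity bound by Hochster's formula~\cite{Hoc77}, carries this bound to the generic initial ideal by the Bayer--Stillman theorem~\cite{BS87}, and then counts the faces of a shifted complex. McGinnis~\cite{McG26} recently extended the second route to prove a colorful version of Theorem~\ref{thm:single}.

\subsection{An elementary proof}
We prove Theorem~\ref{thm:main} from the definitions, including the case $t=1$. No shifting, duality, free resolutions or initial ideals are needed.

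Given a $d$-Leray complex, we take $r$ copies $\partial_1,\dots,\partial_r$ of its boundary operator and weight each by its own indeterminates. We show that a $d$-chain killed by all of them equals $\partial_r\cdots\partial_1y$ for some $(d+r)$-chain $y$. If there are no $(d+r)$-faces, every such chain is therefore zero, and a dimension count gives Theorem~\ref{thm:single}.

Several ingredients are borrowed, although we prove each of them here. Generic boundary operators and the dimension count come from Kalai~\cite{Kal84}, and the common kernels of these operators are standard objects in shifting theory~\cite{Kal02,Nev05}. Splitting a chain complex according to monomials is the idea behind Hochster's formula~\cite{Hoc77}. The greedy reduction and the extremal example are those of~\cite{CKKKL}, slightly streamlined. Our contribution is Lemma~\ref{lem:lift} and its proof. By keeping the coefficients polynomial, we can read the exactness of each operator off the Leray condition and pass it to the common kernels by induction on the degree. This induction is akin to the Koszul and Cartan homology arguments of Aramova and Herzog~\cite{AH00}.

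\medskip

\noindent\textbf{Organization.} Section~\ref{sec:intersection} derives Theorems~\ref{thm:main} and~\ref{thm:products} from Theorem~\ref{thm:single}, which is proved in Section~\ref{sec:cycles}. Section~\ref{sec:remarks} contains two comments on the argument.

\section{Intersections of $d$-Leray complexes}\label{sec:intersection}
As in~\cite{CKKKL}, we shrink the ground set to a face of one complex at a time and count the non-faces lost at each step.

\begin{proposition}\label{prop:greedy}
Let $K_1,\dots,K_t$ be $d$-Leray complexes on a set $V$ of size $n\ge d$. Suppose that every face of $K=\bigcap_{i\in[t]}K_i$ has at most $\omega$ vertices, where $\omega\ge d$. Then there are integers $m_1,\dots,m_t\ge0$ such that
\[
\sum_{i\in[t]}m_i\ge n-\omega
\qquad\text{and}\qquad
\bar f_d(K)\ge\sum_{i\in[t]}\binom{m_i+d}{d+1}.
\]
\end{proposition}
\begin{proof}
Put $W_0=V$. For $i\in[t]$, let $W_i$ be a largest subset of $W_{i-1}$ that is a face of $K_i$ or has exactly $d$ elements, and put $m_i=|W_{i-1}|-|W_i|$. If $|W_t|>d$, then $W_i\in K_i$ for every $i$, and so $W_t\in K$. Thus $|W_t|\le\omega$ in any case, which gives the first inequality.

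Apply Theorem~\ref{thm:single} to $K_i[W_{i-1}]$ with $r=|W_i|-d$. It gives at least $\binom{m_i+d}{d+1}$ subsets of $W_{i-1}$ of size $d+1$ that are not in $K_i$, and hence not in $K$. None of them is contained in $W_i$, so no set is counted for two values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:greedy} with $\omega=d+r$. The numbers $m_i+d$ add up to at least $n-r+(t-1)d$, so we can choose integers $0\le n_i\le m_i+d$ with exactly this sum. Then $\bar f_d(K)\ge\sum_i\binom{n_i}{d+1}$, and hence $f_d(K)\le g_d(n,t,r)$.

For equality, take $n_1,\dots,n_t$ attaining the minimum in the definition of $g_d(n,t,r)$. Split $V$ into parts $V_0,V_1,\dots,V_t$ of sizes $r-(t-1)d,n_1,\dots,n_t$, and for $i\in[t]$ let
\begin{equation}\label{eq:example}
K_i=\{\sigma\subset V:|\sigma\cap V_i|\le d\}.
\end{equation}
The complex $K_i[W]$ has dimension less than $d$ if $W\subset V_i$ and is a cone otherwise, so $K_i$ is $d$-Leray. A face of $K=\bigcap_iK_i$ has at most $|V_0|+td=d+r$ vertices. The non-faces of $K$ of size $d+1$ are exactly the $(d+1)$-subsets of $V_1,\dots,V_t$, so $f_d(K)=g_d(n,t,r)$.
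\end{proof}

To pass to convex sets we need one standard fact. The \emph{nerve} of a family $(A_v)_{v\in V}$ is the complex on $V$ whose faces are the index sets of intersecting subfamilies, together with the empty set. The nerve of finitely many convex sets in $\bR^d$ is $d$-Leray~\cite{Weg75}.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Products have a common point if and only if their $i$-th factors do for every $i\in[t]$. Hence the nerve $K$ of $\cF$ is an intersection of $t$ complexes, each of which is $d$-Leray. Let $\omega$ be the size of a largest face of $K$. Since $\alpha>0$, we have $\omega>d$. With $m_1,\dots,m_t$ from Proposition~\ref{prop:greedy},
\[
(1-\alpha)n^{d+1}\ge(d+1)!\,\bar f_d(K)\ge\sum_{i\in[t]}m_i^{d+1}\ge\frac{(n-\omega)^{d+1}}{t^d},
\]
where the last step is the power mean inequality. Solving for $\omega$ gives the theorem.
\end{proof}

\begin{rmk}
The complex~\eqref{eq:example} is the nerve of hyperplanes in general position in $\bR^d$, indexed by $V_i$, together with copies of $\bR^d$, indexed by $V\setminus V_i$. So, as noted in~\cite{CKKKL}, the extremal complex is the nerve of a family of members of $\cF_{t,d}$. If $n\to\infty$ and $r/n\to\beta\in[0,1)$, the proportion of intersecting $(d+1)$-tuples tends to $1-(1-\beta)^{d+1}/t^d$, while no point lies in more than $(\beta+o(1))n$ members. Thus neither the threshold $1-\frac1{t^d}$ nor the fraction in Theorem~\ref{thm:products} can be improved.
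\end{rmk}

\section{Common cycles of several boundary operators}\label{sec:cycles}
Throughout this section, $d\ge1$ and $0\le r\le n$ are integers and $K$ is a $d$-Leray complex on $V=[n]$.

Let $R=\bQ[a_{i,v}:i\in[r],\,v\in V]$ be the polynomial ring in $rn$ variables, and let $\bF$ be its field of fractions. Write $e_1,\dots,e_n$ for the standard basis of $\bF^n$, and put $e_\sigma=e_{v_0}\wedge\dots\wedge e_{v_k}$ for $\sigma=\{v_0<\dots<v_k\}$. For $i\in[r]$, let $a_i$ be the linear form on $\bF^n$ with $a_i(e_v)=a_{i,v}$. Contraction with $a_i$ is the $\bF$-linear operator on the exterior algebra $\ext\bF^n$ given by
\begin{equation}\label{eq:contraction}
\partial_i(u_0\wedge\dots\wedge u_k)=\sum_{p=0}^k(-1)^pa_i(u_p)\,u_0\wedge\dots\wedge\widehat{u_p}\wedge\dots\wedge u_k.
\end{equation}
In the basis $(e_\sigma)$ it is the simplicial boundary operator with weights:
\begin{equation}\label{eq:boundary}
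\partial_ie_\sigma=\sum_{p=0}^k(-1)^pa_{i,v_p}\,e_{\sigma\setminus\{v_p\}}.
\end{equation}
Deleting two vertices in the two possible orders gives opposite signs, so
\[
\partial_i\partial_i=0\qquad\text{and}\qquad\partial_i\partial_j=-\partial_j\partial_i.
\]

Let $C_k$ be the set of $k$-chains of $K$ with \emph{polynomial} coefficients, that is, the $R$-span of the $e_\sigma$ with $\sigma$ a $k$-face of $K$. For $0\le s\le r$, put
\[
Z^s_k=\{x\in C_k:\partial_1x=\dots=\partial_sx=0\}.
\]
Thus $Z^0_k=C_k$, and by anticommutativity every $\partial_i$ maps $Z^s_{k+1}$ into $Z^s_k$. The key lemma says that, on the common kernel of the first $s$ operators, each later operator is exact in dimensions $d$ and above.

\begin{lemma}\label{lem:lift}
Let $0\le s<j\le r$ and $k\ge d$. If $x\in Z^s_k$ and $\partial_jx=0$, then $x\in\partial_jZ^s_{k+1}$.
\end{lemma}

We first show how Theorem~\ref{thm:single} follows.

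\begin{proof}[Proof of Theorem~\ref{thm:single}]
The case $j=s+1$ of Lemma~\ref{lem:lift} says that $Z^{s+1}_k\subset\partial_{s+1}Z^s_{k+1}$ for $k\ge d$. Since $K$ has no $(d+r)$-faces,
\[
Z^r_d\subset\partial_rZ^{r-1}_{d+1}\subset\dots\subset\partial_r\cdots\partial_1C_{d+r}=0.
\]
Let $P$ be the $\bF$-span of the $e_\sigma$ with $\sigma$ a $d$-face of $K$. Let $U\subset\bF^n$ be the common kernel of $a_1,\dots,a_r$, so that $\dim U\ge n-r$. By~\eqref{eq:contraction}, every $\partial_i$ vanishes on $\ext^{d+1}U$. After clearing denominators, an element of $P\cap\ext^{d+1}U$ therefore lies in $Z^r_d$, and so it is zero. Both $P$ and $\ext^{d+1}U$ are subspaces of $\ext^{d+1}\bF^n$, whence
\[
f_d(K)+\binom{n-r}{d+1}\le\dim P+\dim\ext^{d+1}U\le\binom n{d+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We use induction on $s$, for all $j$ and $k$ at once.

\smallskip
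\noindent\emph{The case $s=0$.} The elements $\mu e_\sigma$, with $\mu$ a monomial and $\sigma\in K$, form a $\bQ$-basis of $\bigoplus_kC_k$. Give $\mu e_\sigma$ the \emph{label} $\mu\prod_{v\in\sigma}a_{j,v}$. The basis elements with a given label $\nu$ correspond bijectively to the faces $\sigma$ of $K[W_\nu]$, where
\[
W_\nu=\{v\in V:a_{j,v}\text{ divides }\nu\}.
\]
By~\eqref{eq:boundary}, $\partial_j$ preserves labels and acts on these elements as the ordinary boundary operator. So $(\bigoplus_kC_k,\partial_j)$ is the direct sum, over all monomials $\nu$, of the augmented rational chain complexes of the $K[W_\nu]$. As $K$ is $d$-Leray, every summand is exact in dimensions $k\ge d$.

\smallskip
\noindent\emph{The case $s\ge1$.} Grade chains by the total degree of their coefficients in the variables $a_{j,1},\dots,a_{j,n}$. Then $\partial_j$ raises the degree by one, and every other $\partial_i$ preserves it. In particular, if one of these operators kills a chain, it kills each homogeneous component of that chain. We may thus assume that $x$ is homogeneous of degree $m$. We use a second induction on $m$, starting from $m=-1$, where $x=0$.

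By the lemma for $s-1$, we can write
\[
x=\partial_jy\qquad\text{with }y\in Z^{s-1}_{k+1}.
\]
Passing to a component, we may take $y$ homogeneous of degree $m-1$. It remains to correct $y$ so that $\partial_s$ kills it too. The error $\partial_sy$ lies in $Z^s_k$, has degree $m-1$, and satisfies $\partial_j\partial_sy=-\partial_sx=0$. By the induction on $m$,
\[
\partial_sy=\partial_jw\qquad\text{with }w\in Z^s_{k+1}.
\]
Since $w\in Z^{s-1}_{k+1}$ and $\partial_sw=0$, the lemma for $s-1$, now applied to the operator $\partial_s$, gives
\[
w=\partial_sz\qquad\text{with }z\in Z^{s-1}_{k+2}.
\]
The chain $y'=y+\partial_jz$ lies in $Z^{s-1}_{k+1}$ and satisfies
\[
\partial_sy'=\partial_sy-\partial_jw=0\qquad\text{and}\qquad\partial_jy'=x.
\]
Hence $y'\in Z^s_{k+1}$ and $x\in\partial_jZ^s_{k+1}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{The role of the polynomial coefficients}
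Lemma~\ref{lem:lift} does not follow just from the operators being exact and anticommuting. If $\partial_1$ and $\partial_2$ were both the ordinary boundary operator of a simplex, they would have both properties, but $\partial_2$ would vanish on the kernel of $\partial_1$. The proof must use that the operators are independent. It does so through the grading: the error $\partial_sy$ has smaller degree than $x$, so the process of correcting errors stops. This is why we pass to the field $\bF$ only for the final dimension count.

\subsection{Other fields}
No property of $\bQ$ beyond being a field was used in Section~\ref{sec:cycles}. The same proof therefore gives Theorems~\ref{thm:main} and~\ref{thm:single} for complexes that are $d$-Leray over any field, finite or infinite.

\end{document}
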